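\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\MP}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Cohen--Macaulay polycube algebras without uniform thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qureshi and Veer characterized the Cohen--Macaulay algebras of convex polycubes in $\RR^3$ that have uniform thickness and whose vertices form a sublattice of $\NN^3$. We remove the assumption on the thickness and the restriction on the dimension. In $\RR^3$, the algebra is Cohen--Macaulay exactly when no two notches of the polycube lie in a row and the notches of each layer form a chain. This is also equivalent to Serre's condition $(S_2)$, and to the vertex decomposability of an initial complex. In $\RR^n$ with $n\ge4$, only cuboids are Cohen--Macaulay. There we need neither convexity nor the lattice property, but only a separation property, which holds for instance for every polycube homeomorphic to a ball.
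\end{abstract}

\maketitle

\section{Introduction}

The join--meet relations $x_ax_b-x_{a\wedge b}x_{a\vee b}$ of a finite distributive lattice define a normal Cohen--Macaulay domain, by a theorem of Hibi \cite{Hi}. Qureshi and Veer \cite{QV} introduced a local version of this construction. They take a polycube $\MP\subseteq\RR^n$ and keep only the relations between vertices of a common cuboid of $\MP$. These generate the \emph{polycube ideal} $I_\MP$, whose quotient ring is the \emph{polycube algebra} $K[\MP]$.

For $n=2$ one obtains the polyomino ideals of \cite{Qu}, which are prime for all simple polyominoes \cite{QSS}. For $n\ge3$, only cuboids give prime ideals \cite[Theorem~A]{QV}, but other polycubes may still be Cohen--Macaulay. Call $\MP$ a \emph{lattice polycube} if it is convex and its vertices form a sublattice of $\NN^n$. The main result of Qureshi and Veer \cite[Theorem~B]{QV} concerns lattice polycubes in $\RR^3$ of uniform thickness $m$, that is, products of a polyomino with $[0,m]$. Such a polycube is Cohen--Macaulay if and only if it is a cuboid, or $m=1$ and a certain set of vertices is a chain in an auxiliary poset $Q_\MP$. In that case the order complex $\Delta(Q_\MP)$ is vertex decomposable.

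Here we classify the Cohen--Macaulay lattice polycubes of every shape and every dimension $n\ge3$. For $n\ge4$ we treat the much larger class of \emph{simple} polycubes, in which every connected component of a layer separates the polycube (Definition~\ref{def:simple}). This class contains all lattice polycubes and all polycubes homeomorphic to a ball.

\medskip\noindent
\textbf{Theorem A (Theorem~\ref{thm:rigid}).}
Let $\MP$ be a simple polycube in $\RR^n$, where $n\ge4$. Then $K[\MP]$ is Cohen--Macaulay if and only if it satisfies $(S_2)$, if and only if $\MP$ is a cuboid.
\medskip

Dimension three is richer. We show that the join--meet relations of every lattice polycube in $\RR^3$ form a Gr\"obner basis (Theorem~\ref{thm:GB}). The initial ideal is the Stanley--Reisner ideal of a flag complex $\Delta_\MP$, which equals $\Delta(Q_\MP)$ when the thickness is uniform. A \emph{notch} of a layer of $\MP$ is a unit cube that is missing from $\MP$ and completes three cubes of that layer to a $2\times2\times1$ block. Notches are compared coordinatewise, and two of them \emph{lie in a row} if they differ in only one coordinate.

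\medskip\noindent
\textbf{Theorem B (Theorem~\ref{thm:main}).}
For a lattice polycube $\MP$ in $\RR^3$, the following are equivalent:
\begin{enumerate}
\item $K[\MP]$ is Cohen--Macaulay for every field $K$;
\item $K[\MP]$ satisfies $(S_2)$ for some field $K$;
\item $\Delta_\MP$ is Cohen--Macaulay;
\item $\Delta_\MP$ is vertex decomposable;
\item no two notches of $\MP$ lie in a row, and the notches of each layer form a chain.
\end{enumerate}
\medskip

Layers in all three directions take part in (5), and a Cohen--Macaulay polycube other than a cuboid can be arbitrarily thick in every direction (Example~\ref{ex:main}).

Three ideas in our proof of Theorem~B come from \cite{QV}: the scheme for reducing $S$-polynomials, the enlargement of the coordinatewise order, and the use of disconnected intervals as obstructions. The arguments there rest on the projection along the direction of uniform thickness. We work instead with the poset of layers, and we replace their shedding order by a recursive atom ordering. Theorem~A is proved geometrically, by producing irreducible components that violate Hartshorne's connectedness theorem.

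Finally, we show that uniform thickness $m\ge2$ rules out Cohen--Macaulayness for every polycube other than a cuboid, with no further hypothesis (Theorem~\ref{thm:prism}). Apart from these products, we do not classify the non-simple polycubes with $n\ge4$ or the non-lattice polycubes with $n=3$.

\section{Preliminaries}

\subsection{Polycube ideals}
A \emph{cube} is a set $C(a)=[a,a+\mathbf 1]\subseteq\RR^n$ with $a\in\NN^n$. Two cubes are \emph{neighbours} if they share an $(n-1)$-dimensional face. A \emph{polycube} $\MP$ is a finite nonempty set of cubes that is connected under this relation. We identify it with the union of its cubes, and write $V=V(\MP)$ for its vertex set. It is \emph{convex} if it contains every axis-parallel segment whose ends it contains. A \emph{cuboid of $\MP$} is an $n$-dimensional box made of cubes of $\MP$.

The ideal $I_\MP\subseteq K[x_a:a\in V]$ is generated by the set $\mathcal G_\MP$ of binomials
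\[
f_{a,b}=x_ax_b-x_{a\wedge b}x_{a\vee b},
\]
where $a,b$ are incomparable corners of a cuboid of $\MP$. Any two vertices of a cuboid are corners of a possibly smaller cuboid. Hence $I_\MP$ is the sum, over the cuboids $D$, of the Hibi ideals of the lattices $V(D)$, each of which defines a Segre variety. The zero set $X\subseteq K^V$ of $I_\MP$ therefore consists of the arrays whose restriction to every cuboid is a tensor of rank at most one. Whenever we use $X$, we take $K$ algebraically closed. This affects neither the dimension nor the property $(S_2)$.

\subsection{Serre's condition}
A ring $R$ satisfies $(S_2)$ if $\operatorname{depth}R_{\mathfrak p}\ge\min\{2,\dim R_{\mathfrak p}\}$ for all primes $\mathfrak p$. Every Cohen--Macaulay ring does.

\begin{Lemma}[Hartshorne \cite{Ha}]\label{lem:Ha}
Let $R$ be a standard graded $K$-algebra satisfying $(S_2)$. Then all irreducible components of $\operatorname{Spec}R$ have dimension $\dim R$. If they are divided into two nonempty families, some member of the first meets some member of the second in dimension $\dim R-1$.
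\end{Lemma}

In particular, if a Stanley--Reisner ring $K[\Delta]$ satisfies $(S_2)$, then $\Delta$ is pure and, by localization, each of its links of positive dimension is connected.

\begin{Lemma}[Conca--Varbaro {\cite[Corollaries 2.7 and 2.11]{CV}}]\label{lem:CV}
Let $I$ be a homogeneous ideal of a polynomial ring $S$ with $\ini(I)$ squarefree. Then $S/I$ is Cohen--Macaulay, or satisfies $(S_2)$, if and only if $S/\ini(I)$ has the same property.
\end{Lemma}

\subsection{Poset theory}
Let $Q$ be a finite bounded graded poset. Given an ordering $a_1,\dots,a_t$ of its atoms, let $F_j$ be the set of covers of $a_j$ that lie above some $a_i$ with $i<j$. The ordering is a \emph{recursive atom ordering} if $Q$ has length at most one, or if for every $j$:
\begin{enumerate}
\item[(R1)] $[a_j,\hat1]$ has a recursive atom ordering in which $F_j$ comes first;
\item[(R2)] every common upper bound of $a_j$ and an earlier atom lies weakly above an element of $F_j$.
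\end{enumerate}

\begin{Lemma}[Bj\"orner--Wachs {\cite[Theorem~3.2]{BW1}, \cite[Theorem~11.6]{BW2}}]\label{lem:BW}
If $Q$ has a recursive atom ordering, then $Q$ is CL-shellable, and hence its order complex $\Delta(Q)$ is vertex decomposable.
\end{Lemma}

Pure vertex decomposable complexes are shellable \cite{PB}, so they are Cohen--Macaulay over every field.

\section{Simple polycubes in dimension at least four}\label{sec:simple}

A \emph{layer} of direction $i$ is a nonempty set of the form $\{C(a)\in\MP:a_i=k\}$. Its connected components under the neighbour relation are called \emph{$i$-walls}. Two walls are \emph{parallel} if they have the same direction. They \emph{cross} if they are not parallel and share a cube. The \emph{graph} of $\MP$ consists of the vertices and edges of its cubes. The \emph{edges of an $i$-wall} are the edges of its cubes in direction $i$.

\begin{Definition}\label{def:simple}
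The polycube $\MP$ is \emph{simple} if deleting the edges of any one wall disconnects its graph.
\end{Definition}

\begin{Remark}\label{rem:simple}
If every layer is connected, then $\MP$ is clearly simple. It is also simple if it is a topological manifold with boundary and $H^1(\MP;\QQ)=0$. Indeed, the interior of $\MP$ is then connected near the midpoint of each edge, so each edge belongs to just one wall. The indicator function of the edges of a wall $W$, oriented upwards, is therefore a cocycle on the cubical complex $\MP$. It is a coboundary, so deleting these edges disconnects the graph.
\end{Remark}

For the rest of this section, $\MP$ is simple. We use walls as hyperplanes are used for cube complexes \cite{Sa}. The sheets defined below play the role of the maximal edge intervals in \cite{QSS}.

The lower ends of the edges of a wall $W$ are connected by edges in the other directions, and so are the upper ends. Thus deleting the edges of $W$ leaves exactly two components, the lower and upper \emph{sides} of $W$. If two walls share an edge, then all edges of each join the two sides of the other. They then have the same edges, hence the same lexicographically least cube, and so they coincide.

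An \emph{$i$-sheet} is a component of the graph that remains after all edges in direction $i$ are deleted. The $i$-sheets and the $i$-walls are the nodes and arcs of a tree. Let $L_i$ be the number of $i$-walls, and put
\[
d=1+L_1+\dots+L_n.
\]
For $v\in V$, let $\sigma_i(v)\in\{0,1\}^{L_i}$ indicate the $i$-walls whose upper side contains $v$. This vector depends only on the $i$-sheet of $v$, and the $L_i+1$ sheets give affinely independent vectors. Put
\[
\hat v=(1,\sigma_1(v),\dots,\sigma_n(v))\in\QQ^d .
\]
Along an edge of a wall $W$, the vector $\hat v$ changes by the corresponding unit vector $\epsilon_W$. For $T\subseteq V$, let $\langle T\rangle$ be the span of $\{\hat v:v\in T\}$, and let $\rk T$ be its dimension.

For $t\in(K^*)^d$, the array $(t^{\hat v})_{v\in V}$ lies in $X$. Every point of $X$ without zero entries has this form, because its ratio along an edge depends only on the wall of that edge. The closure $X_0$ of the set of these points is therefore an irreducible component of $X$ of dimension $d$. By Lemma~\ref{lem:Ha},
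\begin{equation}\label{eq:dim}
\text{if $K[\MP]$ satisfies $(S_2)$, then $\dim X=d$.}
\end{equation}

Call $T\subseteq V$ a \emph{block} if it meets every cuboid in a set of the form $A_1\times\dots\times A_n$, possibly empty. Any union of $i$-sheets is a block, and so is any intersection of blocks.

\begin{Lemma}\label{lem:blocks}
If $T_1,\dots,T_r$ are blocks and no cuboid meets two of them, then $\dim X\ge\sum_k\rk T_k$. This applies to pairwise disjoint sets $T_1,\dots,T_n$ in which $T_i$ is a union of $i$-sheets.
\end{Lemma}

\begin{proof}
For $t_1,\dots,t_r\in(K^*)^d$, take the array equal to $t_k^{\hat v}$ on $T_k$ and to zero elsewhere. These arrays form a subset of $X$ of dimension $\sum_k\rk T_k$. For the last assertion, a cuboid that meets an $i$-sheet and a $j$-sheet with $i\ne j$ meets their intersection.
\end{proof}

We first treat the case where some two walls fail to cross.

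\begin{Proposition}\label{prop:noncrossing}
If two non-parallel walls of $\MP$ do not cross, then $\dim X\ge d+n-3$.
\end{Proposition}

\begin{proof}
Choose a path $C_0,\dots,C_r$ of neighbouring cubes, with $r$ minimal, such that some wall $\alpha\ni C_0$ and some wall $\beta\ni C_r$ are non-parallel and do not cross. Say that their directions are $1$ and $2$. By minimality:
\begin{enumerate}
\item[(a)] for $k<r$, every wall through $C_k$ of direction other than $1$ crosses $\alpha$;
\item[(b)] for $k>0$, every wall through $C_k$ of direction other than $2$ crosses $\beta$.
\end{enumerate}
So $C_0$ is the only cube of the path in $\alpha$, and $C_r$ is the only one in $\beta$. The first step thus has direction $1$. The walls $\gamma_3,\dots,\gamma_n$ through $C_0$ in directions $3,\dots,n$ therefore contain $C_1$, and they cross both $\alpha$ and $\beta$.

The cubes $C_1,\dots,C_r$ and the cubes of $\beta$ all lie on one side of $\alpha$. Let $H_1$ be the other side. Likewise, let $H_2$ be the side of $\beta$ that avoids $C_0,\dots,C_{r-1}$ and the cubes of $\alpha$. Since $H_2$ is connected, meets $C_r$ and contains no edge of $\alpha$, it is disjoint from $H_1$. A wall $W$ crossing $\alpha$ has an edge in $H_1$, so $\epsilon_W\in\langle H_1\rangle$. The same holds for $\beta$ and $H_2$.

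Consider a family of pairwise disjoint sides of walls that includes $H_1$ and $H_2$. Let $T$ be its union, and put $E=\langle T\rangle+\QQ\epsilon_\alpha$. Call the family \emph{good} if $T$ lies in a single component $U$ of the subgraph induced on $\{v:\hat v\in E\}$.

The family $\{H_1,H_2\}$ is good. Indeed, (a) and (b) give $\epsilon_W\in E$ for every wall $W$ through one of $C_0,\dots,C_{r-1}$. So all vertices of these cubes lie in the component of $H_1$, and one of them is adjacent to a vertex of $H_2$.

Take a maximal good family, and suppose that $U\neq V$. Choose an edge $vv'$ with $v\in U$ and $v'\notin U$, and let $W$ be its wall. Then $\epsilon_W\notin E$. Hence $U$ contains no edge of $W$, and it lies on one side of $W$. Adding the other side gives a larger good family, a contradiction. Thus $U=V$, so $E=\QQ^d$ and $\rk T\ge d-1$.

Let $T_i$ be the union of the members of the family that are sides of $i$-walls. The vectors $\epsilon_{\gamma_3},\dots,\epsilon_{\gamma_n}$ lie in $\langle T_1\rangle\cap\langle T_2\rangle$. Lemma~\ref{lem:blocks} gives
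\[
\dim X\ge\sum_i\rk T_i\ge\rk T+n-2\ge d+n-3.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:box}
Let $n\ge4$ and $\dim X=d$. Then $V$ is the set of all lattice points of a box, and the sheets are its sections by coordinate hyperplanes.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:noncrossing}, any two non-parallel walls cross. Each $i$-sheet contains all lower ends, or all upper ends, of the edges of some $i$-wall. It therefore contains an edge of every wall of another direction. So a union of $k\ge1$ distinct $i$-sheets has rank $k+\sum_{j\ne i}L_j$.

Let $\Sigma_i$ be the set of $i$-sheets. A vertex is determined by its sheets, so we regard $V$ as a subset of $\Sigma=\Sigma_1\times\dots\times\Sigma_n$. For $g\in\Sigma$ and $I\subseteq\{1,\dots,n\}$, let $V(g,I)$ be the block of vertices that agree with $g$ outside $I$.

Let $vv'$ be an edge in direction $j$, and let $i\ne j$. We claim that the block
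\[
B=V(v,\{i\})\cup V(v',\{i\})
\]
meets every $i$-sheet. Suppose that it meets only $k\le L_i$ of them. Then $\rk B=k+1$, and the union $B'$ of the other $i$-sheets has rank $d-k$. No cuboid contains both a vertex $u\in B$ and a vertex $u'\in B'$, since replacing the $i$th coordinate of $u$ by that of $u'$ would give a vertex of $B\cap B'$. Lemma~\ref{lem:blocks} gives $\dim X>d$, and the claim follows.

By the claim, $\langle B\rangle$ contains $\epsilon_W$ for every $i$-wall $W$. Every vertex lies on an edge in each direction. Hence every nonempty $V(g,I)$ with $|I|\ge2$ has rank $1+\sum_{i\in I}L_i$.

Suppose that $V\ne\Sigma$. Choose $v\in V$ and $g\in\Sigma\setminus V$ that differ in just one entry, say the first. The claim, with $i=1$ and $j=3$, gives a vertex that differs from $g$ only in the third entry. So $V(g,\{1,2\})$ and $V(g,\{3,\dots,n\})$ are both nonempty. A cuboid meeting both would have $g$ as a vertex. Since $n\ge4$, their ranks add up to $d+1$, contrary to Lemma~\ref{lem:blocks}.

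Thus $V=\Sigma$. In particular, distinct $i$-sheets have distinct $i$th coordinates, and the lemma follows.
\end{proof}

The polycube may still have cavities that remove no vertex. The connectedness statement in Lemma~\ref{lem:Ha} excludes them.

\begin{Theorem}\label{thm:rigid}
Let $\MP$ be a simple polycube in $\RR^n$, where $n\ge4$, and let $K$ be any field. Then $K[\MP]$ is Cohen--Macaulay if and only if it satisfies $(S_2)$, if and only if $\MP$ is a cuboid.
\end{Theorem}

\begin{proof}
The algebra of a cuboid is a Hibi ring, so it is Cohen--Macaulay. Suppose that $K[\MP]$ satisfies $(S_2)$ and that $\MP$ is not a cuboid. By \eqref{eq:dim} and Lemma~\ref{lem:box}, $V$ is a box and $X_0$ is the variety of tensors of rank at most one on $V$. No cuboid contains both the least and the greatest vertex. The indicator function of this pair thus lies in $X\setminus X_0$.

By Lemma~\ref{lem:Ha}, another component $Y$ meets $X_0$ in dimension $d-1$. Every point of $Y$ has a zero entry. The points of $X_0$ with a zero entry form the union, over the sheets $s$, of the irreducible $(d-1)$-dimensional varieties $\{x\in X_0:x|_s=0\}$. So $Y$ contains one of these, say for a $1$-sheet $s$. The indicator function $p$ of $V\setminus s$ then lies on both $X_0$ and $Y$.

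Let $\xi\in K^V$ be a tangent vector to $X$ at $p$. On each cuboid $D$, it is tangent to the variety of rank one tensors at the nonzero point $p|_D$. Hence $\xi$ is constant on $V(D)\cap s$, and on $V(D)\setminus s$ it is a sum of functions of one coordinate each.

It follows that $\xi$ is constant on $s$. Moreover, if $W$ is a wall of direction other than $1$, then $\xi$ has the same increment along all edges of $W$ outside $s$. Indeed, each cube of $W$ has such edges, and two neighbouring cubes form a cuboid. Since sheets are connected, $\xi$ is determined by these $L_2+\dots+L_n$ increments and by one value on each of the $L_1+1$ sheets of direction $1$.

The tangent space at $p$ therefore has dimension at most $d$, so $X$ is smooth at $p$. This is impossible, as $p$ lies on two components.
\end{proof}

\section{Gr\"obner bases}\label{sec:GB}

We now turn to lattice polycubes.

\begin{Lemma}\label{lem:layers}
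Let $\MP$ be a lattice polycube in $\RR^n$. Then $\{c:C(c)\in\MP\}$ is a sublattice of $\NN^n$, and every layer is connected. In particular, $\MP$ is simple.
\end{Lemma}

\begin{proof}
Let $C(c),C(c')\in\MP$. The vertices of $C(c\wedge c')$ are the points $(c+e)\wedge(c'+e)$ with $e\in\{0,1\}^n$. They lie in $V$, so $C(c\wedge c')\in\MP$ by convexity. The same argument applies to joins.

The map $x\mapsto(x\vee(c\wedge c'))\wedge(c\vee c')$ fixes $c$ and $c'$, and it sends neighbours to equal or neighbouring cubes. If $C(c)$ and $C(c')$ lie in one layer, it turns a path between them into a walk within that layer.
\end{proof}

In the rest of this section and in Section~\ref{sec:CM}, $\MP$ is a lattice polycube in $\RR^3$. Its walls are its layers. Let $\Pi$ be the set of walls, so that $d=|\Pi|+1$. We identify each vertex with the set of walls whose upper side contains it. Meet and join become intersection and union, and $\emptyset,\Pi\in V$. We write $a+\alpha$ for $a\cup\{\alpha\}$ and $a-\alpha$ for $a\setminus\{\alpha\}$.

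Put $\alpha\le\beta$ if every vertex containing $\beta$ contains $\alpha$. This is a partial order, because the two ends of an edge differ in one wall. By Birkhoff's representation theorem, $V$ is the set of all order ideals of $\Pi$. The walls of each direction form a chain. We denote by $\alpha^-$ and $\alpha^+$ the predecessor and successor of $\alpha$ in its chain.

\begin{Lemma}\label{lem:walls}
\begin{enumerate}
\item Two walls cross if and only if they are incomparable. The walls of any antichain share a cube.
\item If $\alpha^+$ exists, then some cuboid has cubes in both $\alpha$ and $\alpha^+$.
\item Let $\alpha\le\beta$ be parallel. Some cuboid has cubes in both if and only if each of the other two directions has a wall crossing both.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $C(a)$ lies in the distinct walls $\alpha$ and $\beta$, then $a+\alpha$ and $a+\beta$ are vertices, so $\alpha$ and $\beta$ are incomparable. Conversely, let $A$ be an antichain, and let $a$ be the set of walls strictly below some element of $A$. The ideals $a\cup A'$ with $A'\subseteq A$ are the vertices of a unit cell. By convexity, this cell is a face of a cube of $\MP$, and that cube lies in every wall of $A$.

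(2) A path of cubes from $\alpha$ to $\alpha^+$ contains two neighbours, one in each wall.

(3) Necessity is clear. For sufficiency, let $p,q$ be the other two walls of the greatest cube of $\alpha$. They are the largest walls of their directions that cross $\alpha$. By the hypothesis, neither is below $\beta$. So they cross every wall between $\alpha$ and $\beta$, and (1) supplies the cubes of the required cuboid.
\end{proof}

As in the last step, we shall often use that a wall crossing two comparable walls crosses every wall between them.

Call a set of walls \emph{long} if it contains walls $\alpha<\beta$ such that no cuboid has cubes in both, and \emph{short} otherwise. Two comparable non-parallel walls always form a long set. If $a$ and $b$ lie in a common cuboid, then their symmetric difference $a\triangle b$ is short.

\begin{Lemma}\label{lem:long}
Let $a,b\in V$ be incomparable. At most one of $a\setminus b$ and $b\setminus a$ is long. If both are short, then $a$ and $b$ lie in a common cuboid.
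\end{Lemma}

\begin{proof}
Every wall of $a\setminus b$ crosses every wall of $b\setminus a$, so no direction occurs in both sets. Suppose first that all three directions occur, say one in $a\setminus b$ and two in $b\setminus a$. Then $a\setminus b$ is short by Lemma~\ref{lem:walls}(3). If $b\setminus a$ is short too, then any two non-parallel walls of $a\triangle b$ cross, and $[a\wedge b,a\vee b]$ is a cuboid of $\MP$.

Otherwise $a\setminus b$ consists of the parallel walls from some $\alpha$ up to some $\beta$, and $b\setminus a$ of the parallel walls from some $\alpha'$ up to some $\beta'$. For a wall $\delta\in a\triangle b$, let $l(\delta)$ and $u(\delta)$ be the least and greatest walls of the third direction that cross $\delta$. Both are weakly increasing in $\delta$. Lemma~\ref{lem:walls}(1) gives
\[
l(\beta)\le u(\alpha'),\qquad l(\beta')\le u(\alpha).
\]
By Lemma~\ref{lem:walls}(3), the set $a\setminus b$ is long exactly when $u(\alpha)<l(\beta)$, and $b\setminus a$ is long exactly when $u(\alpha')<l(\beta')$. These inequalities cannot both hold.

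If neither holds, some wall $\gamma$ crosses all walls of $a\triangle b$. If $\gamma\in a\cap b$, replace it by the largest parallel wall in $a\cap b$. Otherwise, replace it by the smallest parallel wall outside $a\cup b$. It still crosses all of $a\triangle b$, and together with these walls it spans a cuboid with corners $a$ and $b$.
\end{proof}

Fix a graded reverse lexicographic order in which $x_a<x_b$ whenever $a<b$, so that $\ini(f_{a,b})=x_ax_b$. Let $\Delta_\MP$ be the simplicial complex on $V$ whose minimal nonfaces are the incomparable pairs lying in a common cuboid. The next result extends \cite[Theorem~4.5]{QV}.

\begin{Theorem}\label{thm:GB}
For every lattice polycube $\MP$ in $\RR^3$, the set $\mathcal G_\MP$ is a Gr\"obner basis of $I_\MP$. Hence $\ini(I_\MP)$ is the Stanley--Reisner ideal of $\Delta_\MP$, and $K[\MP]$ is Koszul.
\end{Theorem}

\begin{proof}
By Buchberger's criterion, it suffices to consider two binomials $f_{a,b},f_{b,c}\in\mathcal G_\MP$. Put $u=a\cap b$ and $s=a\cup b$. We show that the term $x_ux_sx_c$ of their $S$-polynomial reduces to
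\begin{equation}\label{eq:normal}
x_{a\cap b\cap c}\;x_{(a\cap b)\cup(a\cap c)\cup(b\cap c)}\;x_{a\cup b\cup c}.
\end{equation}
The other term then does too, by symmetry. By Lemma~\ref{lem:long}, we may replace two vertices by their meet and join whenever both of their differences are short. The sets $s\setminus u$ and $b\triangle c$ are short, and hence so are $c\setminus s$ and $u\setminus c$.

If $s\setminus c$ is short, replace $c,s$ by their meet and join. The two differences of $u$ and $c\cap s$ are contained in $u\setminus c$ and $s\setminus u$. So we may replace this pair as well, and we reach \eqref{eq:normal}. If $c\setminus u$ is short, we argue dually, treating first $c,u$ and then $c\cup u,s$.

Suppose that both sets are long, as witnessed by $\alpha<\beta$ in $s\setminus c$ and $\alpha'<\beta'$ in $c\setminus u$. Since $b\setminus c$ is short, $\beta\notin b$, and so $\alpha,\beta\in a\setminus c$. Since $c\setminus b$ is short, $\alpha'\in b$, and so $\alpha',\beta'\in c\setminus a$. This contradicts Lemma~\ref{lem:long}.
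\end{proof}

\section{Cohen--Macaulayness and vertex decomposability}\label{sec:CM}

We begin by expressing the condition on notches in terms of $\Pi$. A unit cube in the bounding box of $\MP$ is specified by three walls, one in each direction.

\begin{Lemma}\label{lem:notch}
The notches of a layer $\gamma$ are the cubes specified by the triples $(\alpha,\beta;\gamma)$ in which $\alpha$ and $\beta$ are non-parallel, both cross $\gamma$, and $\beta$ covers $\alpha$ in $\Pi$.
\end{Lemma}

\begin{proof}
The other two walls of a notch of $\gamma$ cross $\gamma$. By Lemma~\ref{lem:walls}(1) they are comparable, say $\alpha<\beta$. The two remaining walls of the $2\times2\times1$ block cross $\beta$ and $\alpha$ respectively, so they are $\alpha^+$ and $\beta^-$. Hence no wall lies strictly between $\alpha$ and $\beta$.

Conversely, take such a triple. Some wall parallel to $\beta$ crosses both $\alpha$ and $\gamma$, and it is smaller than $\beta$. Since $\beta$ covers $\alpha$, it follows that $\beta^-$ crosses $\alpha$ and $\gamma$. Dually, $\alpha^+$ crosses $\beta$ and $\gamma$. By Lemma~\ref{lem:walls}(2), some wall parallel to $\beta$ crosses both $\alpha$ and $\alpha^+$. It is at most $\beta^-$, so $\beta^-$ crosses $\alpha^+$. This gives the three required cubes.
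\end{proof}

From now on we identify notches with these triples.

\begin{Lemma}\label{lem:conditions}
Condition \textup{(5)} of Theorem~B is equivalent to the conjunction of the following.
\begin{enumerate}
\item[(C1)] For any two comparable non-parallel walls, at most one wall crosses both.
\item[(C2)] Of any two distinct notches of a layer, one is strictly smaller than the other in both coordinates of that layer.
\item[(C3)] There is no pair of notches of the form $(\alpha,\beta;\gamma)$, $(\gamma,\beta';\beta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A saturated chain between non-parallel walls contains a cover relation between non-parallel walls. So it suffices to require (C1) for covers. It is now clear that (5) implies all three conditions.

For the converse, we must exclude two distinct notches $(\alpha,\beta;\gamma)$ and $(\alpha',\beta';\gamma')$ with two walls in common. By (C1) the common walls cross, and by (C2) we have $\gamma\ne\gamma'$. So the common walls are $\gamma$ and $\gamma'$. If $\gamma'=\alpha$ and $\gamma=\alpha'$, then $\beta$ and $\beta'$ are parallel, say $\beta\le\beta'$. This gives $\gamma'<\beta'$, which is absurd. The case $\gamma'=\beta$, $\gamma=\beta'$ is dual. The other two cases are excluded by (C3).
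\end{proof}

Next we generalize the poset of \cite[Definition~5.1]{QV}. For $a,b\in V$, write $a\preceq b$ if $a\subseteq b$ or $b\setminus a$ is long.

\begin{Lemma}\label{lem:poset}
Assume \textup{(C1)}. If $a\preceq b$ and $a\not\subseteq b$, then $a\setminus b$ consists of a single wall $\gamma$, and one of the following holds:
\begin{enumerate}
\item[(i)] there is a notch $(\alpha,\beta;\gamma)$ with $\alpha,\beta\in b\setminus a$;
\item[(ii)] $b\setminus a$ consists of at least three parallel walls, and \textup{(C2)} fails.
\end{enumerate}
Moreover, $Q=(V,\preceq)$ is a bounded poset, and $\Delta_\MP=\Delta(Q)$.
\end{Lemma}

\begin{proof}
The set $b\setminus a$ is order-convex, and each of its walls crosses each wall of $a\setminus b$. If it contains two comparable non-parallel walls, then it contains such a pair forming a cover. In that case (C1) gives $|a\setminus b|=1$, and (i) holds.

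Otherwise, Lemma~\ref{lem:walls}(3) shows that each of $a\setminus b$ and $b\setminus a$ has only one direction, and Lemma~\ref{lem:walls}(2) gives $|b\setminus a|\ge3$. Let $\alpha$ and $\beta$ be the least and greatest walls of $b\setminus a$. With $l,u$ as in the proof of Lemma~\ref{lem:long}, put $\delta=u(\alpha)<l(\beta)$. Then $\delta<\beta$ and $\alpha<\delta^+$. Since $\delta^+\notin b\setminus a$, we have $\delta^+\not<\beta$, so $\delta^+=l(\beta)$. Every $\gamma\in a\setminus b$ satisfies $l(\gamma)\le u(\alpha)$ and $l(\beta)\le u(\gamma)$, so it crosses $\delta$ and $\delta^+$. By (C1) for $\delta<\beta$, the wall $\gamma$ is unique.

The first step of a saturated chain from $\delta$ to $\beta$ gives a notch $(\delta,\beta_1;\gamma)$. The last step of one from $\alpha$ to $\delta^+$ gives a notch $(\alpha_1,\delta^+;\gamma)$. Some wall parallel to $\alpha$ crosses both $\delta$ and $\delta^+$, which forces $\alpha_1<\beta_1$. These two notches violate (C2).

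Antisymmetry and the equality $\Delta_\MP=\Delta(Q)$ follow from Lemma~\ref{lem:long}. For transitivity, let $a\preceq b\preceq c$. If either relation is an inclusion, then clearly $a\preceq c$. Otherwise $a\setminus b=\{\gamma\}$ and $b\setminus c=\{\gamma'\}$. If $\gamma'\in a$, then $c\setminus a\supseteq b\setminus a$ is long. If $\gamma\notin c$, then $c\setminus a\supseteq c\setminus b$ is long. In the remaining case, $a\subseteq c$.
\end{proof}

For walls $\alpha$ and $\beta$, define the vertices
\[
M_\alpha=\{\delta\in\Pi:\delta\not\ge\alpha\},\qquad J_\beta=\{\delta\in\Pi:\delta\le\beta\}.
\]
Under (C1), every notch $(\alpha,\beta;\gamma)$ satisfies
\begin{equation}\label{eq:jump}
J_\beta\setminus M_\alpha=\{\alpha,\beta\},\qquad M_\alpha\setminus J_\beta=\{\gamma\}.
\end{equation}
We call the relation $M_\alpha\prec J_\beta$ the \emph{jump} of the notch. It lowers one coordinate by one and raises the other two by one. A relation $a\prec a+p$ is called a \emph{step}. In case (i) of Lemma~\ref{lem:poset}, we have $a\subseteq M_\alpha\prec J_\beta\subseteq b$.

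\subsection{Necessary conditions}

\begin{Lemma}\label{lem:graded}
Suppose that $K[\MP]$ satisfies $(S_2)$. Then \textup{(C1)} holds, the covers of $Q$ are the steps and the jumps, and case \textup{(ii)} of Lemma~\ref{lem:poset} does not occur. Moreover, every open interval $(a,b)$ of $Q$ with $|b|-|a|\ge3$ is connected.
\end{Lemma}

\begin{proof}
Let $\beta$ cover a non-parallel wall $\alpha$, and suppose that $g$ walls cross both. Then $|M_\alpha|-|J_\beta|=g-2$. The lower side of $\alpha$ and the upper side of $\beta$ are disjoint. The first has an edge in every wall of $M_\alpha$, and the second has an edge in every wall outside $J_\beta$. By Lemma~\ref{lem:blocks},
\[
\dim X\ge(1+|M_\alpha|)+(1+|\Pi|-|J_\beta|)=d-1+g.
\]
Now \eqref{eq:dim} gives $g\le1$, which proves (C1).

By Theorem~\ref{thm:GB} and Lemma~\ref{lem:CV}, the ring $K[\Delta(Q)]$ satisfies $(S_2)$ and has dimension $d$. So all maximal chains of $Q$ have $d$ elements. The maximal chains of the lattice $V$ also have $d$ elements, so every step is a cover of $Q$. Any cover $a\prec b$ of $Q$ can be completed by steps to a maximal chain, and counting its elements gives $|b|=|a|+1$. By Lemma~\ref{lem:poset}, it is a step or a jump. Consequently,
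\begin{equation}\label{eq:sums}
\text{the sum of any two coordinates is weakly increasing on $Q$.}
\end{equation}
This excludes case (ii). Finally, the order complex of $(a,b)$ is a link in $\Delta(Q)$ of dimension $|b|-|a|-2$.
\end{proof}

\begin{Proposition}\label{prop:necessary}
If $K[\MP]$ satisfies $(S_2)$, then \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold.
\end{Proposition}

\begin{proof}
We use Lemma~\ref{lem:graded} and \eqref{eq:sums} throughout. In particular, if $v\preceq w$ and these vertices agree in one coordinate, then $v\subseteq w$.

\smallskip\noindent\emph{Proof of \textup{(C2)}.}
Suppose that $(\alpha,\beta;\gamma)$ and $(\alpha',\beta';\gamma)$ violate (C2). If $\alpha$ and $\alpha'$ were parallel, then up to symmetry $\alpha\le\alpha'<\beta'\le\beta$, and the two notches would coincide. So we may assume that $\alpha,\beta'$ have direction $1$, that $\gamma$ has direction $2$, and that $\alpha',\beta$ have direction $3$. We cannot have $\alpha<\beta\le\alpha'<\beta'\le\alpha$. The violation therefore means that
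\[
\alpha\le\beta'\quad\text{and}\quad\alpha'\le\beta.
\]

Put $a=M_\alpha\cap M_{\alpha'}$ and $b=J_\beta\cup J_{\beta'}$. Then $a\prec b$ and $a\setminus b=\{\gamma\}$. By \eqref{eq:jump}, the set $b\setminus a$ consists of the $1$-walls from $\alpha$ to $\beta'$ and the $3$-walls from $\alpha'$ to $\beta$. It has at least four elements. Indeed, if $\alpha=\beta'$, then any $3$-wall crossing $\alpha$ lies strictly between $\alpha'$ and $\beta$, and the case $\alpha'=\beta$ is symmetric. So $(a,b)$ is connected.

Every maximal chain of $[a,b]$ loses the wall $\gamma$, so it contains the jump of some notch $(\alpha_1,\beta_1;\gamma)$. The ends of this jump have the same second coordinates as $a$ and $b$. Hence $a\subseteq M_{\alpha_1}$ and $J_{\beta_1}\subseteq b$, so $\alpha_1,\beta_1\in b\setminus a$. It follows that $\alpha\le\alpha_1<\beta_1\le\beta$ or $\alpha'\le\alpha_1<\beta_1\le\beta'$. The notch is thus one of the two given ones. Every maximal chain of $(a,b)$ therefore lies in one of the nonempty sets
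\[
A=(a,M_\alpha]\cup[J_\beta,b),\qquad A'=(a,M_{\alpha'}]\cup[J_{\beta'},b).
\]
We obtain a contradiction by showing that $A\cap A'=\emptyset$.

Suppose that some cover $c$ of $a$ satisfies $c\preceq M_\alpha$ and $c\preceq M_{\alpha'}$. The vertex $a$ agrees with $M_\alpha$ in the first two coordinates and with $M_{\alpha'}$ in the last two. By \eqref{eq:sums}, we get $c-a=(1,-1,1)$ as vectors. So $a\prec c$ is one of the two given jumps, and $a$ equals $M_\alpha$ or $M_{\alpha'}$, which is absurd. Thus $(a,M_\alpha]$ and $(a,M_{\alpha'}]$ are disjoint. Dually, so are $[J_\beta,b)$ and $[J_{\beta'},b)$.

Suppose that $J_{\beta'}\preceq M_\alpha$. Since $\alpha\in J_{\beta'}\setminus M_\alpha$, Lemma~\ref{lem:poset}(i) gives comparable walls of directions $2$ and $3$ in $M_\alpha\setminus J_{\beta'}\subseteq(b\setminus a)+\gamma$. But $\gamma$ is the only $2$-wall in this set, and it crosses all the others. Hence $J_{\beta'}\not\preceq M_\alpha$, and by symmetry $J_\beta\not\preceq M_{\alpha'}$. So $A\cap A'=\emptyset$.

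\smallskip\noindent\emph{Proof of \textup{(C3)}.}
Suppose that $(\alpha,\beta;\gamma)$ and $(\gamma,\beta';\beta)$ are notches. Then
\[
M_\alpha\prec J_\beta\subseteq M_\gamma\prec J_{\beta'} .
\]
By \eqref{eq:jump}, the vertices $M_\alpha$ and $J_{\beta'}$ have the same coordinates in the directions of $\beta$ and $\gamma$. So they lie on an axis-parallel line, and this line misses $J_\beta$.

Among all pairs $a\prec b$ on an axis-parallel line $\ell$ with $(a,b)\not\subseteq\ell$, choose one with $|b|-|a|$ minimal. By convexity, $(a,b)\cap\ell$ is nonempty. By minimality, none of its elements is comparable to an element of $(a,b)\setminus\ell$. So $(a,b)$ is disconnected, and therefore $|b|-|a|=2$.

Take $c\in(a,b)\setminus\ell$. By \eqref{eq:sums}, both covers $a\prec c\prec b$ are jumps. Thus $c=J_{\beta_1}=M_{\alpha_2}$ for a notch $(\alpha_1,\beta_1;\gamma_1)$ and a wall $\alpha_2$. By \eqref{eq:jump}, the wall $\gamma_1$ is minimal in $\Pi\setminus c$, so $\alpha_2=\gamma_1$. But the third wall of a cube in $\beta_1\cap\gamma_1$ lies in $M_{\gamma_1}\setminus J_{\beta_1}$, a contradiction.
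\end{proof}

\subsection{Vertex decomposability}

In this subsection we assume (C1), (C2) and (C3). By Lemma~\ref{lem:poset}, the order of $Q$ is generated by the steps and the jumps. So $Q$ is graded by cardinality, and these are its covers.

Draw an \emph{arrow} $\alpha\to\gamma$ for every notch $(\alpha,\beta;\gamma)$. Call two walls \emph{linked} if an arrow joins them, in either direction. The arrows have the following properties.
\begin{enumerate}
\item[(A1)] For a notch $(\alpha,\beta;\gamma)$, the wall $\gamma$ is the largest of its direction that crosses $\alpha$, and $\beta$ is the smallest of its direction above $\alpha$. So an arrow determines its notch, and at most two arrows leave a wall.
\item[(A2)] If $p\to\gamma$ and $q\to\gamma$, then $p$ and $q$ are comparable.
\item[(A3)] For a notch $(\alpha,\beta;\gamma)$, the walls $\beta$ and $\gamma$ are not linked.
\item[(A4)] The arrows $p\to q$ and $q\to p$ do not both occur.
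\end{enumerate}
Indeed, (A1) follows from \eqref{eq:jump}. For (A2), let $(p,\beta;\gamma)$ and $(q,\beta';\gamma)$ be notches with $p,q$ non-parallel. Then (C2) gives $p<\beta<q$ or $q<\beta'<p$. A failure of (A3) or (A4) would give two notches in a row.

\begin{Lemma}\label{lem:arrows}
\begin{enumerate}
\item Let $p,q,r$ cross pairwise. If $q$ is linked to both $p$ and $r$, then both arrows leave $q$. In particular, some two of the three walls are not linked.
\item Let $p,q$ be crossing walls that are not linked, and suppose that an arrow leaves each. Then, after possibly interchanging $p$ and $q$, exactly one arrow leaves $q$, and it ends at a wall parallel to $p$ and larger than $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $(p,\beta;q)$ is a notch. Then $r\to q$ is excluded by (A2). The wall $\beta$ is parallel to $r$, is larger than $r$, and crosses $q$. So $q\to r$ is excluded by (A1).

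(2) Let $u(p)$ and $u(q)$ be the largest walls of the third direction that cross $p$ and $q$ respectively. By (A1), it is enough to exclude one of the arrows $q\to u(q)$ and $p\to u(p)$. If $u(p)=u(q)$, then (A2) does this.

So let $u(q)<u(p)$, and put $\delta=u(q)^+$. Then $q<\delta$, and $p$ crosses both. Since $q\not\to p$, the wall $\delta$ does not cover $q$, and hence $q^+<\delta$. Suppose that $(q,\beta;u(q))$ is a notch. Then $\beta$ is parallel to $p$ and larger than $p$, so it is not below $\delta$. It covers $q$, so it is not above $q^+$. Thus $p$ and $\beta$ both cross $q^+$ and $\delta$, contrary to (C1).
\end{proof}

We next describe the common upper bounds of two covers of a vertex.

\begin{Lemma}\label{lem:bounds}
\begin{enumerate}
\item Let $p,q$ be distinct minimal walls of $\Pi\setminus a$. Suppose that $b\succeq a+p$ and $b\succeq a+q$, but $b\not\succeq a+p+q$. Then $a\subseteq b$ and, after possibly interchanging $p$ and $q$, there is a notch $(q,\beta;p)$ with $\beta\in b$.
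\item Let $(\alpha,\beta;\gamma)$ and $(\alpha,\beta';\gamma')$ be distinct notches. If $b\succeq J_\beta$ and $b\succeq J_{\beta'}$, then $b\succeq M_\alpha+\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any notch $(\alpha,\beta;\gamma)$ with $\alpha\notin v$ and $\beta\in b$ forces $v\preceq b$. Together with Lemma~\ref{lem:poset}, this gives the following fact. If $v$ and $v+q$ are vertices with $v\preceq b$, $v\not\subseteq b$ and $v+q\not\preceq b$, then $v\setminus b=\{\gamma\}$ for a notch $(q,\beta;\gamma)$ with $\beta\in b$.

(1) We may assume that $a+p\not\subseteq b$, and we apply the fact to $v=a+p$. If $\gamma\in a$, then applying it to $a+q$ gives $p\to\gamma$ as well, contrary to (A2). So $\gamma=p$ and $a\subseteq b$.

(2) If $J_\beta\not\subseteq b$, then $J_\beta\setminus b=\{\beta\}$. Since $\gamma\not\to\beta$, the fact gives $b\succeq J_\beta+\gamma\supseteq M_\alpha+\alpha$. The same applies to $J_{\beta'}$. In the remaining case, $b\supseteq J_\beta\cup J_{\beta'}\supseteq M_\alpha+\alpha$, because $\gamma\ne\gamma'$.
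\end{proof}

Call a minimal wall $q$ of $\Pi\setminus a$ \emph{free at $a$} if at most one arrow leaves $q$ and no arrow from $q$ ends in $a$. Lemmas~\ref{lem:arrows}(2) and \ref{lem:bounds}(1) give the following.
\begin{enumerate}
\item[$(*)$] Let $p,q$ be distinct minimal walls of $\Pi\setminus a$ that are not linked. Then $a+p+q$ is the least upper bound of $a+p$ and $a+q$ in $Q$. At least one of $p,q$ is free at $a$. If $q$ is free at $a$, then it is free at $a+p$.
\end{enumerate}

\begin{Theorem}\label{thm:vd}
If \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold, then $Q$ has a recursive atom ordering. Hence $\Delta_\MP$ is vertex decomposable.
\end{Theorem}

\begin{proof}
Call a set $F$ of covers of $a$ \emph{admissible} if it is of one of the following kinds:
\begin{itemize}
\item the empty set, or the set of all covers of $a$;
\item $\{a+q\}$, where $q$ is free at $a$;
\item $\{a+p,a+q\}$, where $p\ne q$ are not linked.
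\end{itemize}
We prove by descending induction on $|a|$ that, for every admissible $F$, the interval $[a,\hat1]$ has a recursive atom ordering in which $F$ comes first. It suffices to order the covers of $a$, beginning with $F$, so that (R2) holds and every $F_j$ is admissible. There is nothing to do if $a$ has at most one cover.

A jump can start at $a$ only if $\Pi\setminus a$ has a single minimal wall. We distinguish cases by the number of minimal walls.

\smallskip\noindent\emph{Case 1: three minimal walls.}
By Lemma~\ref{lem:arrows}(1) and $(*)$, we can name them $q,p,r$ so that $q$ is free at $a$, the walls $p,q$ are not linked, and $F$ is an initial segment of the ordering
\[
a+q,\quad a+p,\quad a+r.
\]
By $(*)$, condition (R2) holds for $a+p$, and $F_2=\{a+p+q\}$ is admissible.

Let $b$ be a common upper bound of $a+r$ and $a+q$ with $b\not\succeq a+q+r$. By Lemma~\ref{lem:bounds}(1), we have $a\subseteq b$, and there is a notch $(\alpha,\beta;\gamma)$ with $\{\alpha,\gamma\}=\{q,r\}$ and $\beta\in b$. The wall $\beta$ is parallel to $p$ and larger than $p$. If $\alpha=r$, then $a+p+r\subseteq b$. If $\alpha=q$, then $a+p+r\preceq b$, since $q\notin a+p+r$. The same argument applies with $p$ and $q$ interchanged. So (R2) holds for $a+r$, and $F_3=\{a+r+p,\,a+r+q\}$ is admissible.

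\smallskip\noindent\emph{Case 2: two minimal walls $p,q$.}
If they are not linked, we can begin with a free one in a way that is consistent with $F$, and $(*)$ applies.

Otherwise, say that $(q,\beta;p)$ is a notch. The ideal $M_q-p$ contains $a$ and avoids $p$ and $q$, so it equals $a$. Thus $a+p=M_q$ and $a+q+\beta=J_\beta$. By Lemma~\ref{lem:bounds}(1), (A1) and (A4), condition (R2) holds for either ordering, with
\[
F_2=\{a+p+q,\ J_\beta\}.
\]
If $F=\{a+q\}$, put $a+q$ first. Only one arrow leaves $q$, so $F_2$ is the set of all covers of $M_q$. In all other cases, put $a+p$ first. Then $F_2$ is admissible at $a+q$, because $p$ and $\beta$ are not linked by (A3).

\smallskip\noindent\emph{Case 3: one minimal wall $\alpha$.}
Here $a=M_\alpha$, and we may assume that there is a notch $(\alpha,\beta;\gamma)$. Since $\gamma\in a$, the wall $\alpha$ is not free at $a$. So $F$ puts no restriction on the ordering.

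With $c=J_\beta-\beta$, we have $a+\alpha=c+\gamma$ and $J_\beta=c+\beta$. By (A3), property $(*)$ applies to $\beta,\gamma$ at $c$. Hence $a+\alpha$ and $J_\beta$ have least upper bound $J_\beta+\gamma$, and they can be ordered so that $F_2$ is admissible. This settles the case of one jump.

Suppose that there is a second notch $(\alpha,\beta';\gamma')$. By (A1), we have $\beta=(\gamma')^+$ and $\beta'=\gamma^+$. The walls $\gamma$ and $\gamma'$ are both maximal in $a$, so they cross. They are not linked, by (A1), since $\beta$ crosses $\gamma$ and $\beta'$ crosses $\gamma'$.

By Lemma~\ref{lem:arrows}(2), after possibly interchanging the notches, either no arrow leaves $\gamma$, or exactly one does and it ends at a wall $\delta\ge\beta$. In the latter case $\delta\ne\beta$ by (A3), so $\delta\notin J_\beta$. In both cases $\gamma$ is free at $J_\beta$.

Order $a+\alpha$ and $J_{\beta'}$ as in the case of one jump, and put $J_\beta$ last. By Lemma~\ref{lem:bounds}(2), any common upper bound of $J_\beta$ and an earlier cover lies above $a+\alpha$, and hence weakly above $J_\beta+\gamma$. So (R2) holds, and $F_3=\{J_\beta+\gamma\}$ is admissible.

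\smallskip
This completes the induction. Now apply Lemma~\ref{lem:BW}.
\end{proof}

\subsection{Main theorem}

\begin{Theorem}\label{thm:main}
For a lattice polycube $\MP$ in $\RR^3$, the following are equivalent:
\begin{enumerate}
\item $K[\MP]$ is Cohen--Macaulay for every field $K$;
\item $K[\MP]$ satisfies $(S_2)$ for some field $K$;
\item $\Delta_\MP$ is Cohen--Macaulay;
\item $\Delta_\MP$ is vertex decomposable;
\item no two notches of $\MP$ lie in a row, and the notches of each layer form a chain.
\end{enumerate}
For a lattice polycube in $\RR^n$ with $n\ge4$, each of \textup{(1)} and \textup{(2)} holds if and only if $\MP$ is a cuboid.
\end{Theorem}

\begin{proof}
As in \cite{QV}, vertex decomposable complexes are required to be pure, and (3) refers to all fields. The implications (4)$\Rightarrow$(3)$\Rightarrow$(1)$\Rightarrow$(2) follow from \cite{PB}, Theorem~\ref{thm:GB} and Lemma~\ref{lem:CV}. In view of Lemma~\ref{lem:conditions}, Proposition~\ref{prop:necessary} gives (2)$\Rightarrow$(5), and Theorem~\ref{thm:vd} gives (5)$\Rightarrow$(4). The last assertion follows from Lemma~\ref{lem:layers} and Theorem~\ref{thm:rigid}.
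\end{proof}

If $\MP$ has uniform thickness $m$, then its notches come in rows of length $m$. Condition (5) then says that $\MP$ is a cuboid, or that $m=1$ and the notches increase strictly in both coordinates. This is the case covered by \cite[Theorem~B]{QV}.

\begin{Example}\label{ex:main}
(1) Let $r,s,t\ge2$, and add the cube $C(r-1,s-1,t)$ to the cuboid $[0,r]\times[0,s]\times[0,t]$. The only notches are $C(r-2,s-1,t)$ and $C(r-1,s-2,t)$. They are notches of different layers and do not lie in a row. So the algebra is Cohen--Macaulay for all $r,s,t$.

(2) The cubes $C(0,0,0)$, $C(0,0,1)$, $C(1,0,1)$, $C(1,1,1)$ and $C(1,1,2)$ form a lattice polycube. Each layer has at most one notch, so each layer is Cohen--Macaulay as a polycube in its own right. The whole polycube is not, because its notches $C(1,0,0)$ and $C(1,0,2)$ lie in a row.
\end{Example}

\section{Arbitrary polycubes of uniform thickness}

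The obstruction $m\ge2$ in \cite[Theorems~B and~6.7]{QV} needs no hypothesis on the base, which may be non-convex and may have holes. Amata, Crupi and Rinaldo \cite{ACR} proved an analogous rigidity statement for generalized binomial edge ideals.

\begin{Theorem}\label{thm:prism}
Let $\MP=\mathcal R\times B$, where $\mathcal R$ is any polycube and $B=[0,m_1]\times\dots\times[0,m_k]$, with positive integers $m_i$ whose sum $m$ is at least $2$. Then $K[\MP]$ is Cohen--Macaulay if and only if it satisfies $(S_2)$, if and only if $\MP$ is a cuboid.
\end{Theorem}

\begin{proof}
Suppose that $\mathcal R$ is not a cuboid. We must show that $(S_2)$ fails. A point of $X$ is a family $(x_v)_{v\in V(\mathcal R)}$ of tensors of rank at most one on $V(B)$. Tensors at two vertices of a common cuboid of $\mathcal R$ are linearly dependent. Let $Z\subseteq X$ be the closed set where the $x_v$ span a space of dimension at most one. It contains all points of $X$ without zero entries, so it contains a component of $X$.

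Some two vertices of $\mathcal R$ lie in no common cuboid. Otherwise $V(\mathcal R)$ would be a sublattice whose least and greatest elements lie in a cuboid. Placing independent rank one tensors at two such vertices, and zero elsewhere, shows that $Z\ne X$. By Lemma~\ref{lem:Ha}, it suffices to prove that every component $Y\not\subseteq Z$ meets $Z$ in codimension at least $m$ in $Y$.

Let $T$ be the set of those $v$ for which $x_v$ is not identically zero on $Y$. Since $Y\not\subseteq Z$, we can split $T$ into nonempty sets $T_1,T_2$ such that no cuboid of $\mathcal R$ meets both. The points of $X$ supported on $T$ form a product $X_1\times X_2$, where $X_i$ consists of the points supported on $T_i$. So $Y=Y_1\times Y_2$ for nonzero components $Y_i$ of $X_i$.

The connected group $G=\prod_i\mathrm{GL}_{m_i+1}$ acts on $X_1$, and hence on $Y_1$. It acts transitively on the $m$-dimensional Segre variety of lines $\lambda$ spanned by rank one tensors. In particular, $\dim Y_1>m$. Let $Y_1(\lambda)$ be the set of points of $Y_1$ all of whose tensors lie on $\lambda$. These closed sets are permuted transitively by $G$, and any two meet only in $0$. So each has codimension at least $m$ in $Y_1$.

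Over a nonzero point of $Y_2$, the fibre of $Y\cap Z$ lies in some $Y_1(\lambda)$. Also, $Y_1\times\{0\}$ has codimension $\dim Y_2>m$ in $Y$. This gives the required bound.
\end{proof}

\begin{Remark}
The criterion in Theorem~\ref{thm:main} does not extend unchanged to all convex polycubes in $\RR^3$. The product of the cross-shaped pentomino with $[0,1]$ has two notches in a row, yet it is Cohen--Macaulay by \cite[Theorem~6.7]{QV}. For $n\ge4$, we do not know whether a non-simple polycube can be Cohen--Macaulay.
\end{Remark}

\end{document}
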